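# A Sharp Detection Boundary for Random Trails with Unknown Starting Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider detecting a random walk trail of length $m$ along which the mean of a planar noise field is raised by a small amount $\mu$. Arias-Castro, Candès, Helgason and Zeitouni showed that, when the starting point is known, the Bayes detection threshold has order $m^{-1/4}$. We find the threshold, with its constant, when the starting point is unknown. If there are $N$ possible starting points and $M=N/\sqrt m$, the transition occurs at $\mu^4m=3\log M$.

More generally, suppose there are $M^{1-\beta}$ trails, with $1/2<\beta\le1$, and $\mu^4m=r\log M$. The boundary is $r=2\beta-1$ for $\beta\le 11/16$ and $r=24\sin^3(\frac13\arcsin\beta)$ for $\beta\ge 11/16$. Below this curve every test is asymptotically powerless. Above it, a Higher Criticism test succeeds without knowing $\beta$ or $r$. The curve is the same for every regular natural exponential family. For a known starting point we also obtain the exact exponent of the Bayes risk. All of these constants come from the fractional moments of a directed polymer at high temperature, whose growth rates we determine.

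## 1. Introduction

### 1.1. Searching for a Wandering Signal

A large array of noisy measurements may contain a few paths along which the values are slightly elevated. We know neither where the paths begin nor how they turn, and we must decide whether any are present. Two idealized examples are the following.

- *Tracking faint targets.* Each row of the array is one sweep of a sensor. A diffusing target adds too little energy to be seen in any one sweep.
- *Monitoring a network.* A contaminant enters a flow network at an unknown location and slightly raises the readings along its route.

Arias-Castro, Candès, Helgason and Zeitouni [2] studied this problem for one path with a known starting point, in both a minimax and a Bayesian formulation. They asked what happens when the starting point is unknown. Chatterjee and Zeitouni [4] answered the minimax form of this question. To our knowledge, not even the order of the threshold was known in the Bayesian form. Here we determine that threshold exactly, for one path and for a sparse collection of paths.

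### 1.2. Analysis Framework

Let $F$ be a distribution with mean $0$ and variance $1$ for which $\lambda(\mu)=\log\int e^{\mu x}F(dx)$ is finite near $\mu=0$. Put
$$F_\mu(dx)=e^{\mu x-\lambda(\mu)}F(dx).$$
If $F=\mathcal N(0,1)$, then $F_\mu=\mathcal N(\mu,1)$. Standardized Poisson counts and standardized binary data are also covered.

We observe a value $X(i,x)$ at each site of the cylindrical lattice
$$\{(i,x):\ 1\le i\le m,\ \ x\in\mathbb Z/2N\mathbb Z,\ \ x\equiv i \bmod 2\}.$$
A *trail* is the set $\{(i,S_i):1\le i\le m\}$, where $S$ is a simple random walk and $S_0$ is uniform on the $N$ even points. The hypotheses are:

- $H_0$: the $X(i,x)$ are independent with law $F$.
- $H_1$: $K$ independent, unobserved trails are drawn. Given these trails, the $X(i,x)$ are independent, with law $F_\mu$ on their union and law $F$ elsewhere.

A trail spreads over a width of order $\sqrt m$, so the effective number of locations is
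$$M=N/\sqrt m .$$
We let $m\to\infty$ with $M\to\infty$ and $\log M=o(m)$, and we calibrate
$$K=\lceil M^{1-\beta}\rceil,\qquad \mu^4m=r\log M. \tag{1}$$
The rarity $\beta\in(1/2,1]$ and the intensity $r>0$ are fixed. The value $\beta=1$ corresponds to a single trail. Note that $\mu\to0$.

The *risk* of a test is the sum of its two error probabilities. A sequence of tests is *asymptotically powerful* if its risk tends to $0$, and *asymptotically powerless* if its risk tends to $1$.

### 1.3. Trail Likelihood P-values

Set $R=\sqrt m\log M$, and call a walk *confined* if $\max_{i\le m}|S_i-S_0|\le R$. For a starting point $s$ and a trial value $\mu$, define
$$Z^{R}(s)=\mathbf E\Big[\prod_{i=1}^m e^{\mu X(i,S_i)-\lambda(\mu)};\ S\text{ confined}\ \Big|\ S_0=s\Big].$$
The symbols $\mathbf E$ and $\mathbf P$ refer to walks only. The symbols $\mathbb E$ and $\mathbb P$ refer to the data under $H_0$.

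Divide the starting points into $B=\lfloor N/\lceil R\rceil\rfloor$ groups of consecutive points, each containing between $\lceil R\rceil$ and $2\lceil R\rceil$ points. Then $B=M^{1+o(1)}$, and $B\le M$ for large $m$. Let $Y_b$ be the average of $Z^R(s)$ over group $b$. Dynamic programming computes all the $Y_b$ in $O(mN)$ arithmetic operations.

The P-value of group $b$ is
$$\pi_b(\mu)=\mathbb P(Y_b>y)+U_b\,\mathbb P(Y_b=y),$$
evaluated at the observed value $y$ of $Y_b$. Here the $U_b$ are independent uniform variables that break ties. Each $\pi_b(\mu)$ is uniform under $H_0$ and is nonincreasing in every observation.

### 1.4. Higher Criticism

We combine these P-values by a dyadic version of the statistic of Donoho and Jin [7]. Let $r_1,r_2,\dots$ enumerate the rationals in $(0,4)$, and put
$$\mu_j=(r_j\log M/m)^{1/4},\qquad J=\lceil\log M\rceil,\qquad \mathcal U=\{2^{-i}:0\le i\le2\log_2M\}.$$
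Define
$$\mathrm{HC}=\max_{j\le J}\ \max_{u\in\mathcal U}\ \frac{\#\{b:\pi_b(\mu_j)\le u\}-Bu}{\sqrt{Bu}}. \tag{2}$$
The HC test rejects $H_0$ when $\mathrm{HC}>(\log M)^2$. It uses neither $\beta$ nor $r$.

### 1.5. The Phase Transition

Define
$$\rho(\beta)=\begin{cases}2\beta-1, & 1/2<\beta\le 11/16,\\[2pt] 24\sin^3\!\big(\tfrac13\arcsin\beta\big), & 11/16\le\beta\le1.\end{cases}$$
The two branches meet at $\rho(11/16)=3/8$, and $\rho(1)=3$.

**Theorem 1.1.** *Consider the problem of Section 1.2 with the calibration (1).*

*(i) Region of Full Power. If $r>\rho(\beta)$, the HC test is asymptotically powerful.*

*(ii) Region of No Power. If $r<\rho(\beta)$, every sequence of tests is asymptotically powerless.*

Taking $\beta=1$ and $N=m$ gives the threshold for one trail in a square array.

**Corollary 1.2.** *Let $N=m$, $K=1$ and $\mu=c\,(\log m/m)^{1/4}$. The Bayes risk tends to $0$ if $c>(3/2)^{1/4}$, and to $1$ if $0<c<(3/2)^{1/4}$.*

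### 1.6. The Setting with a Known Starting Point

For one trail started at a known point, the Bayes threshold has order $m^{-1/4}$ [2]. This order is attained by summing the data over a strip of width of order $\sqrt m$.

For one trail with an unknown start in Gaussian noise, the same ideas give only two bounds. The lower bound $m^{-1/4}$ remains valid, while scanning $M$ strips succeeds at order $m^{-1/4}(\log M)^{1/2}$. Theorem 1.1 shows that neither order is correct.

Our method also sharpens the result for a known start.

**Theorem 1.3.** *Consider one trail started at the origin of the lattice $\{(i,x):1\le i\le m,\ x\in\mathbb Z,\ x\equiv i\bmod 2\}$. If $\mu\to0$ and $\mu^4m\to\infty$, the Bayes risk is*
$$\exp\Big\{-\frac{1+o(1)}{9\sqrt3}\,\mu^4m\Big\}.$$

### 1.7. The Minimax Setting

An adversarially chosen path is much harder to detect than a random one. The minimax threshold lies between two negative powers of $\log m$, both for a known start [2] and for an unknown start [4]. The present paper concerns only the random walk prior.

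### 1.8. Sparse Mixtures and Directed Polymers

For sparse normal means, the detection boundary is due to Ingster [9], and Higher Criticism attains it [7]. Cai and Wu [3] expressed the boundary of a general sparse mixture through the large deviations of the likelihood ratio of one coordinate. We use that principle, together with Ingster's truncated second moment method.

In our problem the likelihood ratio of one "coordinate" is the partition function of a directed polymer. This connection between tracking and polymers also appears in the physics literature [10]. For a probability measure $\nu$ on $2\mathbb Z$, let
$$Z_m(\nu)=\sum_s\nu(s)\,\mathbf E\Big[\prod_{i=1}^m e^{\mu X(i,S_i)-\lambda(\mu)}\ \Big|\ S_0=s\Big],\qquad Z_m=Z_m(\delta_0),$$
where the walk runs on $\mathbb Z$ and the $X(i,x)$ are independent with law $F$. Put
$$t=\mu^4m,\qquad \Lambda(p)=\frac{p^3-p}{6}.$$

**Theorem 1.4.** *Suppose that $\mu\to0$ and $t\to\infty$, and that the support of $\nu=\nu_m$ has diameter at most $\sqrt m\,e^{o(t)}$. Then, for every $p\in(0,2)$,*
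$$\log\mathbb E\,Z_m(\nu)^p=t\,\big(\Lambda(p)+o(1)\big).$$

For fixed $t$, Alberts, Khanin and Quastel [1] proved that $Z_m$ converges to a continuum limit. The growth rates of the fractional moments in the continuum were found by Das and Tsai [6] and by Ghosal and Lin [8]. These results give an iterated limit, whereas detection requires $t$ to grow together with $m$.

We bridge this gap by coarse-graining. The technique follows the work of Comets and Vargas [5], Lacoin [11] and Nakashima [12] on the free energy. The closest earlier result is Nakashima's asymptotic formula $-\mu^4/6$ for the free energy, which corresponds to $\Lambda'(0)$.

### 1.9. The Min-P Test

The min-P test rejects $H_0$ when $\min_{j\le J,\,b\le B}\pi_b(\mu_j)\le M^{-1}(\log M)^{-2}$. It attains the boundary on the curved branch.

**Theorem 1.5.** *If $11/16\le\beta\le1$ and $r>\rho(\beta)$, the min-P test is asymptotically powerful.*

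### 1.10. Structure of the Paper

Section 2 explains the shape of the boundary informally. Section 3 discusses the scope of the results. Section 4 contains the proofs.

## 2. Which P-values Carry the Signal?

This section is heuristic and is not used in the proofs.

The $p$-th moment of $Y_b$ is dominated by outcomes with $\log Y_b\approx t\Lambda'(p)$. Since $p\Lambda'(p)-\Lambda(p)=p^3/3$, such outcomes have P-value about $M^{-rp^3/3}$. A trail makes them more likely by the factor $Y_b\approx M^{r\Lambda'(p)}$. For $p\ge1$, the expected numbers of P-values at this level are therefore about
$$M^{1-rp^3/3}\ \text{ from noise},\qquad M^{1-\beta-rp^3/3+r\Lambda'(p)}\ \text{ from trails}.$$
The trails become visible when the second number exceeds both $1$ and the square root of the first.

**Moderately rare trails.** The ratio of the second number to the square root of the first is largest at $p=2$, where it equals $M^{(1-2\beta+r)/2}$. This gives the line $r=2\beta-1$. The informative P-values have size $M^{-8r/3}$, and noise produces many of them as long as $r<3/8$.

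**Very rare trails.** For $r>3/8$ the evidence lies in the smallest P-values, so $rp^3=3$. The two numbers are then of order one together when
$$\beta=r\Lambda'(p)=\frac{3p^2-1}{2p^3}.$$
Solving this cubic for $1/p$ gives the trigonometric branch.

**One trail.** At $p=1$, a trail typically produces a log-likelihood ratio of $t\Lambda'(1)=\mu^4m/3$. This must exceed $\log M$, the cost of not knowing the location.

## 3. Discussion

### 3.1. Universality

The boundary depends on $F$ only through its variance, because the polymer has the same continuum limit for every such $F$. For Poisson counts with fixed baseline rate $a$ and elevated rate $a+\delta$, the results hold with $\mu=\sqrt a\,\log(1+\delta/a)\sim\delta/\sqrt a$.

### 3.2. The Gain over Strip Sums

A strip sum has squared signal-to-noise ratio of order $\mu^2\sqrt m=\sqrt t$. The full likelihood accumulates evidence of order $t$. Informally, it relocates the trail once every $\mu^{-4}$ steps. The difference does not affect the order of the threshold when the start is known. It matters once the search over locations forces $t\to\infty$.

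### 3.3. What Is Not Covered

We do not treat the critical case $r=\rho(\beta)$, the dense range $\beta\le1/2$, or lattices of higher dimension.

## 4. Proofs

We rely on two published results. Let $\mathcal Z(\tau)$ be the value at $(\tau,0)$ of the solution of the stochastic heat equation
$$\partial_\tau z=\tfrac12\partial_x^2z+z\,\xi,\qquad z(0,\cdot)\equiv1,$$
where $\xi$ is space-time white noise.

**Fact A** (Alberts, Khanin and Quastel [1]). *For fixed $\tau>0$ and $\mu=(\tau/n)^{1/4}$, the variable $Z_n$ converges in distribution to $\mathcal Z(4\tau)$ as $n\to\infty$.*

In [1] the limit is the point-to-line partition function at time $1$ with noise strength $\sqrt2\,\tau^{1/4}$. Time reversal and Brownian scaling identify it in law with $\mathcal Z(4\tau)$.

**Fact B** (Ghosal and Lin [8], for constant initial data). *For every $p>0$,*
$$\lim_{\tau\to\infty}\frac1\tau\log\mathbb E\,\mathcal Z(\tau)^p=\frac{p^3-p}{24}.$$

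### 4.1. Technical Lemmas

Throughout, $\mu$ is sufficiently small, and $c,C$ denote positive constants that depend only on $F$ and $p$. We write $\|V\|_p=(\mathbb E|V|^p)^{1/p}$ for all $p>0$.

Let $L_n=\#\{1\le i\le n:S_i=S_i'\}$ for two independent walks, and put
$$\kappa=\lambda(2\mu)-2\lambda(\mu)=\mu^2(1+o(1)).$$
The product of the weights of two paths has null expectation $e^{\kappa L_n}$.

**Lemma 4.1.**

*(a) For any even starting points and $0<\theta\le1/8$, we have $\mathbf E\,e^{\theta L_n}\le2^{1+128\theta^2n}$.*

*(b) Let $D$ be the contribution to $Z_n(\nu)$ of the paths with $\max_{i\le n}|S_i-S_0|>h$. Then*
$$\mathbb ED^2\le C\exp\{C\mu^4n-h^2/(2n)\}.$$

*Proof.* For any even starting points, $\mathbf P(S_i=S_i')\le i^{-1/2}$. Expand
$$e^{\theta L_k}=\prod_{i\le k}\big(1+(e^\theta-1)\mathbf 1\{S_i=S_i'\}\big).$$
The Markov property and $e^\theta-1\le2\theta$ give $\mathbf Ee^{\theta L_k}\le\sum_{j\ge0}(4\theta\sqrt k)^j$. This sum is at most $2$ for $k=\lfloor(8\theta)^{-2}\rfloor\ge(128\theta^2)^{-1}$. Applying the bound to $\lceil n/k\rceil$ consecutive time intervals proves (a).

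For (b), let $\mathcal E$ be the stated set of paths. By the Cauchy–Schwarz inequality,
$$\mathbb ED^2=\mathbf E[e^{\kappa L_n};\,S\in\mathcal E,\ S'\in\mathcal E]\le(\mathbf Ee^{2\kappa L_n})^{1/2}\,\mathbf P(\mathcal E).$$
Now use (a) and the maximal inequality $\mathbf P(\mathcal E)\le2e^{-h^2/(2n)}$. ∎

The natural time and space scales are
$$\ell=4\lceil\mu^{-4}/4\rceil,\qquad w=\lceil\sqrt\ell\,\rceil .$$
Let $g_n(z)=\mathbf P(S_n-S_0=z)$. We use the standard binomial estimates
$$g_n(z)\le Cn^{-1/2}e^{-z^2/(4n)},\qquad g_\ell(z)\ge c/w\quad\text{for even }|z|\le2w. \tag{3}$$
The point-to-point partition function is
$$Z_{a,b}(x,y)=\mathbf E\Big[\prod_{i=a+1}^be^{\mu X(i,S_i)-\lambda(\mu)};\ S_b=y\ \Big|\ S_a=x\Big].$$

**Lemma 4.2.** *Let $0<p<2$. Then $\|Z_{0,\ell}(0,y)\|_p\le C/w$ for all $y$, and $\|Z_{0,\ell}(0,y)\|_p\ge c/w$ for even $|y|\le2w$.*

*Proof.* The second moment equals $\mathbf E[e^{\kappa L_\ell};S_\ell=S_\ell'=y]$. On this event, reversing both walks preserves their joint law. The number of meetings in $(\ell/2,\ell]$ is at most one plus the number of meetings of the reversed walks in $[1,\ell/2]$. The Cauchy–Schwarz inequality, the Markov property and Lemma 4.1(a) therefore give
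$$\mathbb EZ_{0,\ell}(0,y)^2\le e^\kappa\,\mathbf E[e^{2\kappa L_{\ell/2}};S_\ell=S'_\ell=y]\le e^\kappa\max_zg_{\ell/2}(z)^2\ \mathbf Ee^{2\kappa L_{\ell/2}}\le C/\ell .$$
This proves the upper bound.

For even $|y|\le 2w$, the first moment is $g_\ell(y)\ge c/w$, which proves the lower bound when $p\ge1$. For $p<1$, use Hölder's inequality $\|V\|_1\le\|V\|_p^{\vartheta}\|V\|_2^{1-\vartheta}$ with $\vartheta=p/(2-p)$. ∎

Fix a large integer $T$ and put $n=T\ell$. Partition $2\mathbb Z$ into the blocks $I_a=2\mathbb Z\cap[2aw,2(a+1)w)$, each containing $w$ points. Define
$$W_a=\frac1w\sum_{x\in I_0}\sum_{y\in I_a}Z_{0,n}(x,y).$$

**Lemma 4.3.** *For all sufficiently large $T$:*

*(a) if $1<p<2$, then $\max_a\mathbb EW_a^p\ge cT^{-4p}\,\mathbb EZ_{n+\ell}^p$;*

*(b) if $0<p<1$, then $\sum_a\mathbb EW_a^p\le CT^2\,\mathbb EZ_{n+\ell}^p+e^{-T^2}$.*

*Proof.* We have
$$Z_{n+\ell}=\sum_{x,y}Z_{0,\ell}(0,x)\,Z_{\ell,n+\ell}(x,y),$$
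and the two families of factors are independent.

(a) Let $Z^\circ$ be the part of this sum with $|x|,|y|\le T^2w$. By Lemma 4.1(b),
$$\|Z_{n+\ell}-Z^\circ\|_2^2\le C\exp\{CT-T^4/(2T+2)\}\le1/4$$
for large $T$. Since $\|Z_{n+\ell}\|_p\ge1$, it follows that $\|Z^\circ\|_p\ge\frac12\|Z_{n+\ell}\|_p$.

Condition on the data after time $\ell$, and apply Minkowski's inequality and Lemma 4.2 to the earlier data. This gives
$$\|Z^\circ\|_p\le\frac Cw\Big\|\sum_{|x|,|y|\le T^2w}Z_{\ell,n+\ell}(x,y)\Big\|_p\le CT^4\max_a\|W_a\|_p .$$
The last step splits the sum over at most $(T^2+2)^2$ pairs of blocks and uses translation invariance.

(b) Keep only the terms with $x\in I_0$. For nonnegative variables and $p<1$, Minkowski's inequality is reversed. The same conditioning, with the lower bound of Lemma 4.2, gives
$$\|Z_{n+\ell}\|_p\ge c\,\Big\|\sum_aW_a\Big\|_p .$$
Hence $\mathbb EW_a^p\le C\,\mathbb EZ_{n+\ell}^p$ for every $a$. We use this bound for $|a|\le T^2$. For the remaining $a$,
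$$\mathbb EW_a^p\le(\mathbb EW_a)^p\le\exp\{-2p(|a|-1)^2/T\}.$$
These terms sum to at most $e^{-T^2}$ when $T$ is large. ∎

The last lemma is the usual change of measure from large deviation theory.

**Lemma 4.4.** *Let $Y=Y_m>0$ satisfy $\log\mathbb EY^p=t(\Lambda(p)+o(1))$ for all $p\in(0,2)$, where $t\to\infty$. Then, for every $p\in(0,2)$ and $\eta>0$,*
$$\mathbb E\big[Y^p;\ |\log Y-t\Lambda'(p)|\le\eta t\big]=(1-o(1))\,\mathbb EY^p .$$

*Proof.* For small $\delta>0$,
$$\frac{\mathbb E[Y^p;\ \log Y>t(\Lambda'(p)+\eta)]}{\mathbb EY^p}\le\exp\big\{t\big[\Lambda(p+\delta)-\Lambda(p)-\delta\Lambda'(p)-\delta\eta+o(1)\big]\big\}.$$
The bracket equals $-\delta\eta+O(\delta^2)+o(1)$, so the ratio tends to zero. The lower deviation is handled in the same way with $p-\delta$. ∎

### 4.2. Proof of Theorem 1.4

The case $p=1$ is trivial. Fix a large $T$, and put
$$k=\lfloor m/(n+\ell)\rfloor,\qquad A=\mathbb EZ_{n+\ell}^p .$$
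Then $k/t\to1/(T+1)$.

*Step 1: one period.* We have $\mu^4(n+\ell)\to T+1$. Replacing $\mu$ by $((T+1)/(n+\ell))^{1/4}$ changes $Z_{n+\ell}$ by $o(1)$ in $L^2$. Indeed, the two second moments and the mixed moment all have the form $\mathbf E\exp\{\mu^2(1+o(1))L_{n+\ell}\}$, and by Lemma 4.1(a) they differ by $o(1)$.

Fact A therefore applies. The variables $Z_{n+\ell}$ are bounded in $L^2$ and $p<2$, so
$$A\to\mathbb E\mathcal Z(4T+4)^p=:e^{(T+1)\Lambda_T}. \tag{4}$$
By Fact B, $\Lambda_T\to\Lambda(p)$ as $T\to\infty$.

*Step 2: the bounds from convexity.* Given the data up to time $j$, the ratio $Z_{j+n+\ell}(\nu)/Z_j(\nu)$ is a convex combination of variables distributed as $Z_{n+\ell}$. Also, $Z_j(\nu)$ is a martingale in $j$. Jensen's inequality gives
$$\mathbb EZ_m(\nu)^p\le A^{k+1}\quad(p>1),\qquad\mathbb EZ_m(\nu)^p\ge A^{k+1}\quad(p<1). \tag{5}$$

*Step 3: averaging over short layers.* Split each of the first $k$ periods into a short layer of $\ell$ steps followed by a long layer of $n$ steps. Let $Z'$ be the conditional expectation of $Z_m(\nu)$ given the data in the $k$ long layers. Then
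$$Z'=\sum_{y_0,x_1,y_1,\dots,x_k,y_k}\nu(y_0)\prod_{j=1}^kg_\ell(x_j-y_{j-1})\,Z^{(j)}(x_j,y_j),$$
where the $Z^{(j)}$ are independent copies of $Z_{0,n}$. By Jensen's inequality, $\mathbb EZ_m(\nu)^p\ge\mathbb E(Z')^p$ for $p>1$, and the reverse inequality holds for $p<1$.

Since $\sqrt m/w\le\sqrt t$, the support of $\nu$ meets only $e^{o(t)}$ blocks.

*Step 4: the lower bound for $p>1$.* Choose $a_0$ with $\nu(I_{a_0})\ge e^{-o(t)}$, and let $a_*$ maximize $\mathbb EW_a^p$. In the sum defining $Z'$, keep only the terms for which, for every $j$,
$$y_{j-1},\,x_j\in I_{a_0+(j-1)a_*},\qquad y_j\in I_{a_0+ja_*}.$$
By (3), each factor $g_\ell$ is at least $c/w$. Thus $Z'$ is at least $\nu(I_{a_0})\,c^k$ times a product of $k$ independent copies of $W_{a_*}$. Lemma 4.3(a) gives
$$\mathbb EZ_m(\nu)^p\ge e^{-o(t)}\,(cT^{-4p}A)^k. \tag{6}$$

*Step 5: the upper bound for $p<1$.* By (3), $g_\ell(x-y)\le(C/w)e^{-|b-a|}$ whenever $y\in I_a$ and $x\in I_b$. Grouping the terms of $Z'$ by blocks gives
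$$Z'\le\sum_{a_0:\,\nu(I_{a_0})>0}\ \sum_{b_1,a_1,\dots,b_k,a_k}\ \prod_{j=1}^kCe^{-|b_j-a_{j-1}|}\,W^{(j)}_{b_j,a_j}.$$
Here $W^{(j)}_{b,a}$ has the law of $W_{a-b}$, and factors with different $j$ are independent. Use $(\sum v_i)^p\le\sum v_i^p$, take expectations, and apply Lemma 4.3(b):
$$\mathbb EZ_m(\nu)^p\le e^{o(t)}\Big(C\sum_a\mathbb EW_a^p\Big)^k\le e^{o(t)}\big(CT^2A+Ce^{-T^2}\big)^k. \tag{7}$$

*Step 6: conclusion.* For large $T$, the limit in (4) exceeds $e^{-T^2}$. By (4)–(7), every limit point of $t^{-1}\log\mathbb EZ_m(\nu)^p$ lies within $C(\log T)/T$ of $\Lambda_T$. Letting $T\to\infty$ completes the proof. ∎

### 4.3. Two Preliminary Calculations

**Confinement does not change the exponents.** Under (1) we have $R^2/(2m)=(\log M)^2/2$, which is much larger than $t$. By Lemma 4.1(b), the unconfined contribution $D$ satisfies $t^{-1}\log\mathbb ED^p\to-\infty$ for $p\in(0,2)$.

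Since $R=o(N)$, the variable $Y_b$ has the same null law on the cylinder as on the line. Let $\nu$ be uniform on group $b$. Its support has diameter $O(t\sqrt m)$, and on the line
$$Y_b^p\le Z_m(\nu)^p\le2^p(Y_b^p+D^p).$$
Theorem 1.4 therefore gives
$$\mathbb EY_b^p=M^{r\Lambda(p)+o(1)},\qquad 0<p<2. \tag{8}$$
This holds uniformly in $b$, because Theorem 1.4 allows an arbitrary sequence $\nu_m$.

**A variational form of the boundary.** We claim that
$$\rho(\beta)=\sup_{1<p\le2}\frac{p\beta-1}{\Lambda(p)}. \tag{9}$$
The derivative of the ratio has the sign of $\varphi(p)-\beta$, where
$$\varphi(p)=\frac{3p^2-1}{2p^3}.$$
On $[1,2]$ the function $\varphi$ decreases strictly from $1$ to $11/16$. There are three cases.

- If $\beta\le11/16$, the supremum is attained at $p=2$ and equals $2\beta-1$.
- If $11/16\le\beta<1$, it is attained at the solution $p_\beta$ of $\varphi(p)=\beta$ and equals $\beta/\Lambda'(p_\beta)=3/p_\beta^3$. Writing $1/p_\beta=2\sin\psi$ with $0<\psi<\pi/6$ turns $\varphi(p_\beta)=\beta$ into $\sin3\psi=\beta$, and the value becomes $24\sin^3\psi$.
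- If $\beta=1$, the ratio is $6/(p(p+1))$, whose supremum is $3$.

This proves (9). From now on, put
$$f(p)=1-p\beta+r\Lambda(p).$$

### 4.4. Region of No Power

We prove Theorem 1.1(ii). Let $r<\rho(\beta)$. By (9) and continuity, there is a $p\in(1,2)$ with $f(p)<0$. Define the truncated variables
$$\widetilde Z(s)=Z^R(s)\,\mathbf 1\{Z^R(s)\le M^\beta\}.$$
Each depends only on the sites whose spatial coordinate is within distance $R$ of $s$. By Theorem 1.4,
$$K\big(1-\mathbb E\widetilde Z(s)\big)\le2Ke^{-(\log M)^2/2}+KM^{\beta(1-p)}\,\mathbb EZ_m^p=o(1)+M^{f(p)+o(1)}\to0, \tag{10}$$
and
$$\mathbb E\widetilde Z(s)^2\le M^{\beta(2-p)}\,\mathbb EZ_m^p=M^{2\beta-1+f(p)+o(1)}. \tag{11}$$

Call a tuple $\mathbf s=(s_1,\dots,s_K)$ of starting points *separated* if all its pairwise distances exceed $4R$. A uniform starting point lies within $4R$ of a given one with probability at most
$$\theta=(4R+1)/N=M^{-1+o(1)}.$$
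Since $\beta>1/2$, we have $K^2\theta\to0$. So a uniform tuple is separated with probability tending to one.

Let $\mathcal L$ be the likelihood ratio of $H_1$ with respect to $H_0$, and define
$$\widetilde{\mathcal L}=N^{-K}\sum_{\mathbf s\text{ separated}}\ \prod_{k=1}^K\widetilde Z(s_k).$$
Confined trails with separated starts are disjoint, so their conditional likelihood ratio is the product of their weights. Hence $0\le\widetilde{\mathcal L}\le\mathcal L$. The factors in each product are independent, so (10) gives $\mathbb E\widetilde{\mathcal L}\to1$.

For the second moment, take two separated tuples $\mathbf s$ and $\mathbf s'$. Join $s_k$ to $s_l'$ when their distance is at most $2R$. By separation, each point is joined to at most one other. The resulting pairs and single points depend on disjoint sets of sites. A single point contributes an expectation of at most $1$. By the Cauchy–Schwarz inequality, a pair contributes at most
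$$V=\max\{1,\mathbb E\widetilde Z(s)^2\}.$$
Therefore
$$\mathbb E\prod_k\widetilde Z(s_k)\prod_l\widetilde Z(s'_l)\le V^{\Delta},$$
where $\Delta$ is the number of $l$ for which $s_l'$ lies within $2R$ of some $s_k$.

Now average $V^\Delta$ over all pairs of tuples, separated or not. Given $\mathbf s$, the variable $\Delta$ is binomial with $K$ trials and success probability at most $K\theta$. Thus
$$\mathbb E\widetilde{\mathcal L}^2\le(1+K\theta V)^K\le\exp(K^2\theta V).$$
By (11), $K^2\theta V\le K^2\theta+M^{f(p)+o(1)}\to0$.

It follows that $\widetilde{\mathcal L}\to1$ in $L^2$. Also $\mathbb E|\mathcal L-\widetilde{\mathcal L}|=1-\mathbb E\widetilde{\mathcal L}\to0$. Hence $\mathbb E|\mathcal L-1|\to0$, and the risk of every test tends to one. ∎

### 4.5. Region of Full Power

We prove Theorem 1.1(i).

*Behavior under the null.* The *window* of a group is the set of sites whose spatial coordinate is within distance $R$ of the group. Distinct, nonadjacent groups have disjoint windows, so their P-values are independent. For any set $\mathcal B$ of groups, it follows that
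$$\mathbb E\,\#\{b\in\mathcal B:\pi_b\le u\}=|\mathcal B|u,\qquad\operatorname{Var}\,\#\{b\in\mathcal B:\pi_b\le u\}\le3Bu. \tag{12}$$
Chebyshev's inequality and a union bound give
$$\mathbb P\big(\mathrm{HC}>(\log M)^2\big)\le\frac{3J|\mathcal U|}{(\log M)^4}\to0 .$$

*Reduction to a trial value.* The laws $F_\mu$ increase stochastically with $\mu$, and HC is nondecreasing in the data. So the power is nondecreasing in $r$. We may therefore lower $r$ to some $r_j>\rho(\beta)$ and assume that $\mu=\mu_j$. Below we use only the P-values $\pi_b=\pi_b(\mu_j)$.

*Groups that contain a start.* With probability tending to one, all trails are confined, and they start in distinct, pairwise nonadjacent groups $b_1,\dots,b_K$. Condition on this event and on these groups. Each of the $K$ windows then contains its own trail and meets no other. The data in these windows are independent. In window $b_k$ their density with respect to the null law is $Y_{b_k}/\mathbf P(S\text{ confined})$.

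Fix $p\in[1,2)$ and a small $\eta>0$. Let $u$ be the smallest element of $\mathcal U$ with $u\ge M^{-r(p^3/3-3\eta)}$. Then
$$u\le2\max\{M^{-r(p^3/3-3\eta)},\,M^{-2}\}. \tag{13}$$
Let $E_b$ be the event $|\log Y_b-t\Lambda'(p)|\le\eta t$. By (8), Markov's inequality and the identity $p\Lambda'(p)-\Lambda(p)=p^3/3$,
$$\mathbb P\big(\log Y_b\ge t(\Lambda'(p)-\eta)\big)\le M^{-r(p^3/3-p\eta)+o(1)}\le u$$
for large $m$. Thus $E_b$ implies $\pi_b\le u$.

Under the conditioned alternative, the events $\{\pi_{b_k}\le u\}$ are therefore independent, and each has probability at least
$$q=\min_b\mathbb E[Y_b;E_b].$$
By (8) and Lemma 4.4,
$$q\to1\quad\text{if }p=1,\qquad q\ge M^{r(\Lambda(p)-(p-1)\Lambda'(p))-r\eta}\quad\text{if }1<p<2. \tag{14}$$

*The case $\beta=1$.* Here $r>3$. Take $p=1$, and choose $\eta$ so small that (13) gives $u\le M^{-1-\delta}$ for some $\delta>0$. By (14), $\pi_{b_1}\le u$ with probability tending to one. On that event,
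$$\mathrm{HC}\ge\frac{1-Bu}{\sqrt{Bu}}\ge\frac12M^{\delta/2},$$
so the test rejects.

*The case $\beta<1$.* Define
$$e_1(p)=f(p)-(p-1)f'(p),\qquad e_2(p)=\tfrac12f(p)+\big(1-\tfrac p2\big)f'(p).$$
Direct substitution gives
$$e_1(p)=1-\beta+r\big(\Lambda(p)-(p-1)\Lambda'(p)\big),\qquad e_2(p)=e_1(p)-\tfrac12\big(1-rp^3/3\big).$$

By (9) and $f(1)=1-\beta$, the function $f$ is positive on $[1,2]$. At a minimizer of $f$ on this interval,
$$(p-1)f'(p)\le0\le(2-p)f'(p),$$
so both $e_1$ and $e_2$ are positive there. By continuity, they are both positive at some $p\in(1,2)$. Fix this $p$, and take $\eta$ small. Then (13) and (14) give, for some $\delta>0$ and large $m$,
$$Kq\ge M^\delta\max\{1,\sqrt{Bu}\}. \tag{15}$$
With probability tending to one, at least $Kq/2$ of the groups $b_k$ thus have $\pi_{b_k}\le u$.

To handle the other groups, couple the data with a null field that is nowhere larger and is independent of the trails. This is possible by applying the quantile functions of $F$ and $F_\mu$ to common uniform variables. By monotonicity and (12), the other groups contribute at least
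$$(B-K)u-O_P(\sqrt{Bu})$$
to the count in (2). Since $K^2\le B$ for large $m$, we have $Ku\le\sqrt{Bu}$. Hence, with probability tending to one,
$$\mathrm{HC}\ge\frac{Kq}{2\sqrt{Bu}}-O_P(1)\ge\frac12M^\delta-O_P(1).$$
The test therefore rejects with probability tending to one. ∎

### 4.6. Proof of Theorem 1.3

The likelihood ratio is $Z_m$, so the Bayes risk is $\mathbb E\min\{1,Z_m\}$. Take $p=1/\sqrt3$, for which
$$\Lambda'(p)=0,\qquad\Lambda(p)=-\frac1{9\sqrt3}.$$
For every $z>0$,
$$z^pe^{-|\log z|}\le\min\{1,z\}\le z^p .$$
By Theorem 1.4 and Lemma 4.4, for each $\eta>0$ the risk lies between $(1-o(1))e^{-\eta t}\,\mathbb EZ_m^p$ and $\mathbb EZ_m^p$. Since $\log\mathbb EZ_m^p=t(\Lambda(p)+o(1))$ and $\eta$ is arbitrary, the result follows. ∎

### 4.7. Proof of Theorem 1.5

Under $H_0$, the rejection probability is at most $JB\,M^{-1}(\log M)^{-2}\to0$. For $\beta=1$, Section 4.5 already produces a P-value below $M^{-1-\delta}$ with probability tending to one.

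Let $11/16\le\beta<1$. By monotonicity, we may assume that $r=r_j\in(\rho(\beta),3)$. Then $p_0=(3/r)^{1/3}$ lies in $(1,p_\beta)$, and
$$e_1(p_0)=r\Lambda'(p_0)-\beta=\varphi(p_0)-\beta>0 .$$
Choose $p<2$ slightly larger than $p_0$, so that $e_1(p)>0$ and $rp^3/3>1$. For small $\eta$, (13) and (14) give $u\le M^{-1-\delta}$ for some $\delta>0$, and $Kq\to\infty$. With probability tending to one, some $\pi_{b_k}$ is at most $u$, and the test rejects. ∎

## References

[1] T. Alberts, K. Khanin and J. Quastel. The intermediate disorder regime for directed polymers in dimension 1+1. *Ann. Probab.* 42 (2014), 1212–1256.

[2] E. Arias-Castro, E. J. Candès, H. Helgason and O. Zeitouni. Searching for a trail of evidence in a maze. *Ann. Statist.* 36 (2008), 1726–1757.

[3] T. T. Cai and Y. Wu. Optimal detection of sparse mixtures against a given null distribution. *IEEE Trans. Inform. Theory* 60 (2014), 2217–2232.

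[4] S. Chatterjee and O. Zeitouni. Thresholds for detecting an anomalous path from noisy environments. *Ann. Appl. Probab.* 28 (2018), 2635–2663.

[5] F. Comets and V. Vargas. Majorizing multiplicative cascades for directed polymers in random media. *ALEA* 2 (2006), 267–277.

[6] S. Das and L.-C. Tsai. Fractional moments of the stochastic heat equation. *Ann. Inst. H. Poincaré Probab. Statist.* 57 (2021), 778–799.

[7] D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* 32 (2004), 962–994.

[8] P. Ghosal and Y. Lin. Lyapunov exponents of the SHE under general initial data. *Ann. Inst. H. Poincaré Probab. Statist.* 59 (2023), 476–502.

[9] Yu. I. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. *Math. Methods Statist.* 6 (1997), 47–69.

[10] S. W. P. Kim and A. Lamacraft. The planted directed polymer: inferring a random walk from noisy images. arXiv preprint (2024).

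[11] H. Lacoin. New bounds for the free energy of directed polymers in dimension 1+1 and 1+2. *Comm. Math. Phys.* 294 (2010), 471–503.

[12] M. Nakashima. Free energy of directed polymers in random environment in 1+1-dimension at high temperature. *Electron. J. Probab.* 24 (2019).
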